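# An exactly solvable infinite-quasiperiodicity fixed point with ν < 1 in the 2d quantum Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the real-space renormalization group exactly for a family of quasiperiodic $q$-state quantum Potts models in all dimensions $d\ge2$. The ferromagnetic transition is governed by an infinite-quasiperiodicity fixed point with $\ln t\sim L^\psi$, the same for every $q\geq2$. For Fibonacci modulation of the square lattice, $\nu\approx0.7316$, $\psi\approx0.2179$ and $d_f\approx1.5220$. This violates the modified Harris-Luck bound $\nu\ge1$, and within the family $\nu$ comes arbitrarily close to $1/d$. In the limit of strong modulation, we prove that the ground state of the Hamiltonian itself has these exponents.

---

The effect of inhomogeneous couplings on a critical point is usually judged by the criteria of Harris [1] and Luck [2]. When the inhomogeneity grows without bound under coarse-graining, the transition can be studied by a real-space renormalization group (RG) that removes the strongest coupling at each step [3,4]. Aperiodic chains are by now well understood [5]. For substitution Ising chains, Oliveira Filho, Faria and Vieira reduced the RG to a linear map on logarithmic couplings and read the exponents from its eigenvalues [6]. Agrawal, Gopalakrishnan and Vasseur found that quasiperiodic (QP) Potts chains flow to Fibonacci sequences, with $\nu=1$ and $\ln t\sim\ln^2L$ [7].

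In two dimensions decimation changes the lattice, and what is known comes from the numerical RG study of the same authors [8]. For cosine potentials and $q\ge3$ they found $\nu\approx1$ and gaps compatible with $\ln t\sim\ln^2L$. For $q=2$ they saw no flow to infinite quasiperiodicity. They also argued that boundary fluctuations raise Luck's bound $\nu\ge1/d$ to $\nu\ge1$ in every dimension. To our knowledge, no such fixed point has been solved in $d>1$.

Here we solve an infinite family of them. We use products of substitution sequences, including the sequence of Ref. [7], and show that the long-range bonds created by the RG never affect the critical flow. The eigenvalue method of Ref. [6] then applies. The fixed points have $1/d<\nu<1$ and $\psi>0$, and they also govern the Ising model. We then remove the RG approximation in the limit of strong modulation, using space-time percolation. Technical proofs are in the Supplemental Material (SM).

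**Model.** We consider
$$H=-\sum_{\langle ij\rangle}J_{ij}\,\delta_{\sigma_i\sigma_j}-\sum_i\frac{h_i}{q}\sum_{\sigma_i,\sigma_i'}|\sigma_i\rangle\langle\sigma_i'| \tag{1}$$
on $\mathbb Z^d$, with $d\ge2$ and $q\ge2$. Call the space between two consecutive lattice hyperplanes a *channel*. Along each axis, sites and channels alternate. We label them with the successive letters of a sequence generated by
$$A\to(AB)^nA,\qquad B\to(AB)^{n-1}A,\qquad n\ge2. \tag{2}$$
The inflation factor is $\mu=n+\sqrt{n^2+1}$. These are Sturmian sequences, quasiperiodic with frequency $n/(\mu+1)$. The case $n=2$ is the Fibonacci sequence, with $\mu=\varphi^3$ and $\varphi$ the golden ratio. The product geometry is that of the square Fibonacci tiling [9].

A bond takes the letter of the channel it crosses. A site has *type* $r$ if $r$ of its coordinates carry the letter $B$. Writing $J=e^{-Kb}$ and $h=e^{-Ka}$, we take
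$$b_B=0,\qquad b_A=v_0,\qquad a_r=g-rw_0,\qquad 0<v_0\le w_0. \tag{3}$$
Here $K$ sets the strength of the modulation, and increasing $g$ favors order. All couplings are positive and take finitely many values.

A finite sample carries on each axis the word obtained by inflating $A$ a total of $m_L$ times. This word begins and ends on a site, and the sample has size $L\asymp\mu^{m_L}$. The symbol $\asymp$ means equality up to positive factors that are bounded above and below independently of the scale and of the detuning.

**RG procedure.** We use the rules of Refs. [4,8], with $c=K^{-1}\ln(q/2)\ge0$. The smallest logarithmic coupling is decimated first, and fields go first in a tie.

- A bond $b_{ij}$ merges its ends into a cluster with field $a_i+a_j-b_{ij}+c$. Moments add, and the stronger of two parallel bonds is kept.
- A field $a_i$ removes its site, and $b_{jk}\to\min(b_{jk},\,b_{ij}+b_{ik}-a_i+c)$.

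The words in Eq. (2) have odd length, so they cut each axis alternately into two kinds of block. A *site block* has $n+1$ or $n$ $A$ sites, separated by $B$ channels. A *channel block* has $n+1$ or $n$ $A$ channels, separated by $B$ sites. A product of $d$ site blocks will be called a *group*.

Suppose that
$$a_1\le b_B<a_0. \tag{4}$$
The RG then removes every site with $r\ge1$ and merges each group into one cluster. The groups form a new hypercubic lattice, labeled by the deflated sequences, with couplings
$$a_r'=a_0+(N_r-1)(a_0-b_B+c),\qquad b_G'=b_A+(k_G-1)(b_A-a_1+c). \tag{5}$$
Here $N_r=n^r(n+1)^{d-r}$, $k_A=n+1$ and $k_B=n$. Longer bonds are also generated, but they never enter Eq. (5) at any level (SM I).

Set $u=a_0-b_B$, $v=b_A-b_B$, $w=a_0-a_1$, $N=(n+1)^d$ and $D=(n+1)^{d-1}$. Condition (4) becomes $0<u\le w$, and
$$\begin{pmatrix}u'\\v'\\w'\end{pmatrix}=\begin{pmatrix}N+n-1&-n&1-n\\-1&1&1\\D&0&0\end{pmatrix}\begin{pmatrix}u\\v\\w\end{pmatrix}+c\begin{pmatrix}N-n\\1\\D\end{pmatrix}. \tag{6}$$
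The characteristic polynomial is
$$\chi(\lambda)=\lambda^3-(N+n)\lambda^2+(2nD-1)\lambda+D. \tag{7}$$
One finds $\chi(1)=n(D-1)>0$ and $\chi(2)=6-4n-3D<0$. Also $\chi(-1)<0<\chi(0)$ and $\chi(N)<0<\chi(N+n)$. Hence the roots satisfy
$$-1<\lambda_3<0,\qquad 1<\lambda_2<2,\qquad N<\lambda_1<N+n. \tag{8}$$
The root $\lambda_1$ amplifies the detuning, and $\lambda_2$ amplifies the modulation at criticality.

**Theorem 1.** *Let $c$ be small enough, which means large $K$ if $q>2$ and any $K>0$ if $q=2$. The RG has a continuous transition at a point $g_c$, with exponents*
$$\nu=\frac{\ln\mu}{\ln(\lambda_1/\lambda_2)},\qquad \psi=\frac{\ln\lambda_2}{\ln\mu},\qquad d_f=\frac{\ln N}{\ln\mu},\qquad \beta=\nu(d-d_f). \tag{9}$$

For the Fibonacci square lattice, $\chi=\lambda^3-11\lambda^2+11\lambda+3$. Then $\lambda_1\approx9.8526$, $\lambda_2\approx1.3697$, and
$$\nu\approx0.7316,\qquad\psi\approx0.2179,\qquad d_f\approx1.5220,\qquad\beta\approx0.3497.$$

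We derive Eq. (9) from three facts, proved in SM II. Let $\delta=g-g_c$, and let the level $m$ count iterations of Eq. (5).

1. At $\delta=0$, condition (4) holds at every level, and $u_m\asymp w_m-u_m\asymp\lambda_2^m$.
2. For small $\delta\ne0$ it first fails at level $m_*=\ln(1/|\delta|)/\ln(\lambda_1/\lambda_2)+O(1)$. It fails by $u\le0$ if $\delta<0$, and by $u>w$ if $\delta>0$.
3. In the latter case, all groups at that level with at most one $B$ coordinate end up in a single cluster.

**Magnetization and fractal exponent.** A level-$m$ cluster of type $r$ contains $N_rN^{m-1}$ spins. At criticality the last cluster therefore has moment $N^{m_L}\asymp L^{d_f}$. The level-$m$ clusters cover a fraction $\asymp(N/\mu^d)^m$ of the lattice, and so do those of type $0$ alone.

Let $M$ be the moment of the largest cluster divided by $L^d$, and take $\delta>0$ and $m_L>m_*$. By fact 3, one cluster contains a fixed fraction of the spins still active at level $m_*$. No cluster can recover spins that were removed earlier. Thus
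$$M\asymp(N/\mu^d)^{m_*}\asymp\delta^{\beta}.$$

**Correlation length.** By fact 2, the RG follows the critical sequence of decimations up to the length
$$\xi=\mu^{m_*}\asymp|\delta|^{-\nu}.$$
For $\delta<0$, every field at level $m_*$ is at least as strong as every bond. Removing sites preserves this property, so no further merging occurs, and the largest clusters have diameter $\asymp\xi$. For $\delta>0$, the same length is the mesh size of the spanning cluster.

Equation (8) gives
$$\mu<\tfrac12(n+1)^2\le \tfrac12N<\lambda_1/\lambda_2<N+n<\mu^d .$$
Therefore
$$1/d<\nu<1,\qquad\text{and}\qquad\nu\to1/d\ \text{ as }\ n\to\infty. \tag{10}$$

The argument for $\nu\ge1$ in Ref. [8] rests on fluctuations of order $1/\ell$ in the couplings averaged over a box of side $\ell$. Our models have such fluctuations. The number of $B$ channels among $\ell$ consecutive channels cannot be constant, or the sequence would be periodic, and each channel contributes $\ell^{d-1}$ bonds. So the modified bound is false in general. By Eq. (10), no constant larger than $1/d$ can replace it.

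The argument fails here because a box average does not measure the local distance from criticality. All surviving clusters of a given type are exact copies of each other, wherever they sit, and so they leave the critical flow at the same level.

**Dynamical scaling and RG error.** At criticality, Eq. (5) and fact 1 give
$$a_0^{(m)}=g_c+(N-1)\sum_{j<m}(u_j+c)\asymp\lambda_2^m.$$
The gap of a sample is the field on its last cluster, so
$$-\ln\Delta E\asymp KL^\psi. \tag{11}$$
This grows much faster than $\ln^2L$. In the paramagnet the same sum stops at $m_*$, giving $-\ln\Delta E\asymp K|\delta|^{-\nu\psi}$. This completes the derivation of Theorem 1.

The small parameter of a decimation is the ratio of a noncommuting neighboring coupling to the one being removed. At level $m$ it is at most $\exp[-K\min(u_m,w_m-u_m)]$. At criticality it therefore vanishes as $\exp(-\text{const}\times K\ell^\psi)$ at length $\ell$.

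**Critical behavior vs $q$.** The number of colors enters Eq. (6) only through the constant term, so it shifts $g_c$ and changes no exponent. For $d=1$ one has $\chi=(\lambda-1)(\lambda^2-2n\lambda-1)$, so $\lambda_1=\mu$ and $\lambda_2=1$. This reproduces $\nu=1$, and any growth of the modulation must then come from $c>0$, as in Ref. [7]. For $d\ge2$ we have $\lambda_2>1$, so the modulation grows even in the Ising model.

At strong modulation these conclusions hold for the Hamiltonian itself. Let
$$C=\frac{q\langle\delta_{\sigma_i(t),\sigma_j(0)}\rangle-1}{q-1}$$
be the imaginary-time correlation function in the ground state of Eq. (1). Let $M$ now be the spatially averaged spontaneous magnetization, taken as an upper or lower limit over growing boxes.

**Theorem 2.** *Fix $q\geq2$. Take $g_c$ and $a_0^{(m)}$ from the recursion with $c=0$, fix a small $\delta=g-g_c$, and let $K\to\infty$.*

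*(a) For $\delta<0$ on the infinite lattice, $M=0$ for all large $K$. The largest distance at which the equal-time correlation fails to tend to $0$ is $\asymp|\delta|^{-\nu}$.*

*(b) For $\delta>0$ on the infinite lattice, $\liminf M\asymp\limsup M\asymp\delta^\beta$.*

*(c) For $\delta=0$, a finite sample contains $N^{m_L}\asymp L^{d_f}$ spins whose mutual equal-time correlations tend to $1$. Their autocorrelation at time $e^{K\Gamma}$ tends to $1$ if $\Gamma<a_0^{(m_L)}$ and to $0$ if $\Gamma>a_0^{(m_L)}$, where $a_0^{(m_L)}\asymp L^\psi$.*

The proof is in SM III.

**Discussion.** We have obtained exact infinite-quasiperiodicity fixed points in every dimension $d\geq2$. They show that $\nu\ge1$, log-squared dynamics and a special role for $q=2$ are not general features of QP criticality. The exponents are independent of $q$ and of the amplitudes in Eq. (3), but they depend on the frequency.

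The results have two limitations. First, at fixed $K$ the exponents are exact for the RG, whose error vanishes along the flow. For the Hamiltonian we take $K\to\infty$ before $\delta\to0$, and we have not proved that these limits commute. Second, our modulations are step functions with equal amplitudes on all axes. We do not determine the exponents for the cosine potentials of Ref. [8], and $\nu\geq1$ may still hold for generic smooth potentials.

---

# Supplemental material

## I. CLOSURE OF THE RG

Let $\bar a=\min(a_1,b_B)$. We prove by induction that each level has the following form. The fields $a_r$ decrease with $r$. The nearest-neighbor bonds are $b_A>b_B$. Every bond $b$, of any range, satisfies
$$b-\bar a+c\ \ge\ \sum_G(b_G-\bar a+c) \tag{S1}$$
for each axis, where $G$ runs over the channels of that axis between the ends of the bond. Each summand is nonnegative and every bond crosses some channel, so $b\ge b_B$. The bare model has this form.

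Assume Eq. (4), so that $\bar a=a_1$. Give each bond the weight $W=b-a_1+c$. Removing a site with field $a\le a_1$ creates bonds of weight
$$W_1+W_2+(a_1-a)\ge W_1+W_2.$$
A channel crossed by the new bond is crossed by one of its two parents, so Eq. (S1) is preserved. All bonds thus remain $\ge b_B\geq a_1$, and every site with $r\ge1$ is removed before any bond is decimated.

A channel block $G'$ contains $k_{G'}$ channels of type $A$, whose total weight is
$$k_{G'}(b_A-a_1+c)=b'_{G'}-a_1+c.$$
By Eq. (S1), any bond between different groups therefore obeys
$$b-a_1+c\ \ge\ \sum_{G'}(b'_{G'}-a_1+c). \tag{S2}$$
Neighboring groups are joined by a straight path whose intermediate sites all have type $1$. Removing these sites attains equality in Eq. (S2). So the strongest bond between the two groups is exactly $b'_{G'}$.

All bonds between groups now exceed $b_B$, as do all remaining fields. Each group is connected by bonds equal to $b_B$, and these are decimated next. In any order, merging $k$ sites gives the field $a_0+(k-1)(a_0-b_B+c)$. This proves Eq. (5).

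Finally, when the sum in Eq. (S2) is nonempty, the inequality stays true if $a_1$ is replaced by a larger number. Since $\bar a'>a_1$, this gives Eq. (S1) at the next level. The case of an empty sum follows from $b\geq b_B'$.

## II. FLOW NEAR THE CRITICAL POINT

### A. The critical plane

First take $c=0$. The left eigenvector for $\lambda_1$ is $(1,-\rho,-\eta)$, where
$$\rho=\frac{n}{\lambda_1-1},\qquad \eta=\frac{n-1+\rho}{\lambda_1}.$$
From $\lambda_1>N\ge(n+1)^2$ we get $0<\rho,\eta<1/4$. Also $D\eta>3n/(2\lambda_1)>\rho$.

The plane $u=\rho v+\eta w$ is invariant. On it,
$$v'=(1-\rho)v+(1-\eta)w,\qquad w'=D\rho\,v+D\eta\,w.$$
This matrix is positive and has eigenvalues $\lambda_2$ and $\lambda_3$. By Perron-Frobenius, $v_m\asymp w_m\asymp\lambda_2^m$. Moreover,
$$u'=\rho v'+\eta w',\qquad w'-u'=\rho\,[(1-\eta)D-1+\rho]\,v+(1-\eta)(D\eta-\rho)\,w,$$
and all these coefficients are positive. So there is a $\gamma>0$ such that, on the plane and for $v,w\geq0$,
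$$u'\ge\gamma(v+w),\qquad w'-u'\ge\gamma(v+w). \tag{S3}$$
Since $u_0=g$, the bare model lies on the plane at $g_c=\rho v_0+\eta w_0$. This value is strictly between $0$ and $w_0$, and fact 1 follows.

Now take $c>0$. Since $1$ is not an eigenvalue, an $O(c)$ shift of the origin removes the constant in Eq. (6). The plane, $g_c$ and Eq. (S3) change by $O(c)$. While Eq. (4) holds, $v'=v+(w-u)+c\ge v$, so $v+w\ge v_0$. For small $c$ the margins in Eq. (S3) therefore persist, with a smaller $\gamma$.

### B. Leaving the critical flow

A detuning adds $\delta[\lambda_1^m\mathbf e+O(\lambda_2^m)]$ to the critical solution of Eq. (6). Here $\mathbf e$ is the right eigenvector for $\lambda_1$, normalized by $e_u-\rho e_v-\eta e_w=1$. Its components satisfy
$$e_w=De_u/\lambda_1,\qquad e_v=(e_w-e_u)/(\lambda_1-1).$$
Since $D<\lambda_1$, the normalization forces $e_u>e_w>0$.

Hence $0<u<w$ as long as $|\delta|(\lambda_1/\lambda_2)^m$ is below a small constant. Once it exceeds a large constant, either $u<0$ or $u>w$. This gives the stated value of $m_*$.

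At level $m$, the value of $u$ differs by exactly $\delta\lambda_1^m$ from its value on the critical plane at the same $(v,w)$. By Eq. (6), $u'$ increases with $u$, and $w'-u'$ decreases with $u$. Comparing with Eq. (S3), we get $u'>0$ when $\delta>0$, and $u'<w'$ when $\delta<0$. This proves fact 2.

### C. The ferromagnetic side

Let $u>w$ at level $m_*\ge1$, and let $v_->0$ be the preceding value of $v$. Equation (6) can be rearranged as
$$u=(n+1)w-(n-1)v-v_--c.$$
So $(n-1)v<nw$. Using $n+1\le3(n-1)$ and $N_1\ge3n$, we obtain $(n+1)v<N_1u$. Therefore
$$b^*\equiv b_B+(n+1)v+nc\ <\ a^*\equiv b_B+N_1u+(N_1-1)c. \tag{S4}$$

Run the RG until all couplings $\le b_B$ are gone. Since $a_1>b_B$ and merging never lowers a logarithmic field, no site of type $0$ or $1$ is removed. By induction on the mergers, a cluster containing $k\geq1$ sites of type $0$ has field at least $a_0+(k-1)(u+c)$. Each group with at most one $B$ coordinate thus lies in a cluster with field at least $a^*$.

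Consider the straight path between two neighboring groups of this kind, and give its bonds the nonnegative weights $b-b_B+c$. Initially their sum is at most $(n+1)(v+c)$. Merging clusters, and erasing any resulting loops, cannot increase the sum. Removing a cluster on the path cannot increase it either, because the field of that cluster exceeds $b_B$.

Every bond on the path therefore stays $\le b^*<a^*$. The two groups must merge before either can be removed. Such groups form a connected grid, which proves fact 3.

## III. THE GROUND STATE AT STRONG MODULATION

### A. Reduction to independent percolation

We use the space-time random-cluster representation [10]. Multiscale arguments in this representation were used for random and QP transverse fields in Ref. [11].

Place Poisson *bridges* on each bond at rate $J_{ij}$, and Poisson *cuts* on each time line at rate $h_i/q$. Weight each configuration by $q^{\#\text{clusters}}$. Open paths follow time lines and bridges without passing through cuts. Then $C$ is the probability that two points are connected, and the spontaneous magnetization at a site is the probability of connection to a distant wired boundary.

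Adding a cut multiplies the weight by $1$ or $q$, and adding a bridge multiplies it by $1$ or $1/q$. For any boundary condition, the measure therefore lies stochastically between two independent models [10]. Their bridge and cut rates are $(J/q,h)$ and $(J,h/q)$.

It suffices to treat independent percolation with rates $e^{-Kb+O(1)}$ and $e^{-Ka+O(1)}$. An event is *increasing* if it is preserved by adding bridges and deleting cuts. We use two standard results:

- The FKG inequality: increasing events are positively correlated, and so are decreasing events [10].
- A field of finite-range-dependent events, whose probabilities tend uniformly to $1$, dominates an independent field whose density tends to $1$ [12].

From now on $c=0$, and the level is fixed as $K\to\infty$. We may assume $u\neq0$ and $u\neq w$ at every level considered. This excludes at most two values of $g$ per level. The bounds of Theorem 2 extend to those values by monotonicity in $g$.

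A level-$m$ *slab* is the set of bare sites whose coordinate along one axis lies in a given level-$m$ site block. The region between consecutive slabs is a level-$m$ channel. A *cell* is an intersection of $d$ slabs, and contains one level-$m$ RG cluster. The *padded cell* is obtained by extending each of its $d$ intervals over the bare sites inside the two adjacent channels. A path that crosses no channel stays within one padded cell.

Put $\Gamma_m=b_B^{(m-1)}$ and $\Gamma_0=-\infty$. By Eq. (5), every level-$m$ coupling exceeds $\Gamma_m$.

### B. Upper bound on connectivity

A padded cell is *blocked* in a time window if no open path inside it joins the two ends of the window.

**Lemma 1.** *Suppose Eq. (4) holds at all levels below $m$. Fix a finite box, and a window of duration $e^{K\Gamma}$ with $\Gamma>\Gamma_m$. At level $m$:*

*(i) A channel $G$ is crossed within the box and the window with probability at most $e^{K(\Gamma-b_G)+o(K)}$.*

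*(ii) If $\Gamma<a_r$, a padded cell of type $r$ is blocked with probability at least $e^{K(\Gamma-a_r)-o(K)}$. If $\Gamma>a_r$, the probability that it is not blocked decays faster than any exponential in $K$.*

*Proof.* At level $0$ these are Poisson estimates. Assume them at level $m$, and take $\epsilon>0$ with $a_1+2\epsilon<b_B$.

For (ii), use a window of duration $e^{K(b_B-\epsilon)}$. A new padded cell is blocked if no old channel inside it is crossed and the padded versions of all its old cells are blocked. These events are decreasing. Their probabilities tend to $1$, except for the blocking of the $N_r$ old cells of type $0$. By FKG, the new padded cell is blocked with probability at least $e^{-KN_r(u+\epsilon)-o(K)}$.

A longer window is blocked if any of its subwindows is, and disjoint subwindows are independent. Since $a'_r=b_B+N_ru$ and $\epsilon$ is arbitrary, both parts of (ii) follow.

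For (i), divide time into windows of duration $e^{K(a_1+\epsilon)}$. Inside a new channel $G'$, a path that crosses no old channel stays in an old padded cell of type $r\ge1$. To traverse a window in the time direction, a path in $G'$ therefore needs either an old crossing or an unblocked cell of such a type. This has probability at most $e^{-\epsilon K}$ for large $K$, independently for different windows. Traversing $R$ consecutive windows has probability at most $e^{-R\epsilon K}$, which is negligible for a large fixed $R$.

Any other crossing of $G'$ lies within $R+2$ consecutive windows. There it crosses $k=k_{G'}$ old $A$ channels. These crossings depend on disjoint regions, so they are independent. Summing over the starting window gives the bound
$$e^{K(\Gamma-a_1-\epsilon)}\,e^{kK(a_1+\epsilon-b_A)+o(K)}=e^{K[\Gamma-b'_{G'}+(k-1)\epsilon]+o(K)}.$$
Letting $\epsilon\to0$ proves (i). ∎

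### C. Lower bound on connectivity

In this subsection we use Eq. (5) with $a_1$ replaced by $\bar a=\min(a_1,b_B)$. A step then requires only $b_B<a_0$ and $b_B<b_A$. This changes nothing while Eq. (4) holds, and it allows one further step when $u>w$.

**Lemma 2.** *For each such level and each $\epsilon>0$, one can divide time into slots of length $\tau$, declare certain space-time points of each RG cluster to be* attached, *and declare certain slots to be* faults *of its cell, so that for large $K$:*

*(i) Attachment is increasing and a fault is decreasing. Each depends only on the cell, within a time $O(\tau)$.*

*(ii) Two attached points of a cell are connected inside the cell and within the slots they span, unless one of these slots is a fault.*

*(iii) A given point of the cluster is attached with probability tending to $1$. A given slot is a fault with probability at most $\tau e^{-K(a_r-\epsilon)}$.*

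*(iv) Neighboring cells separated by a channel $G$ have a* contact *in a given slot with probability at least $\tau e^{-K(b_G+\epsilon)}$. A contact is an open path between attached points of the two cells, within the slot and the box that the cells span.*

*For $m\geq1$ one can take $\tau\le e^{K(\Gamma_m+\epsilon)}$.*

*Proof.* At level $0$, take $\tau=e^{K\Gamma}$ with $\Gamma$ below all bare couplings. Every point is attached, and a fault is a slot containing a cut.

For the inductive step, apply the lemma with $\epsilon'\ll\epsilon$. Take new slots of length $\tau'\simeq e^{K(b_B+2\epsilon')}$, rounded to a multiple of $\tau$. A new cell contains a group of $N_r$ old cells, all of type $0$. We make three definitions, with $R$ a large fixed integer.

- A new slot is *clean* if none of these old cells has a fault in it, and every neighboring pair of them has a contact in it.
- A point is *attached* if it was attached before and lies in a clean slot.
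- Slot $j$ is a *fault* if slots $j,\dots,j+R-1$ are all unclean, or if each of the $N_r$ old cells has a fault during them.

Property (i) is immediate.

For (ii), all attached points in one clean slot are connected, by the old property (ii). Now take two consecutive clean slots with no new fault between them. They are at most $R$ slots apart, and some old cell is free of faults throughout. That cell has attached points in both slots, so it connects them.

For (iii), recall that $b_B<a_0$. A slot is therefore unclean with probability exponentially small in $K$, which gives the claim on attachment. By finite-range dependence, a run of $R$ unclean slots is negligible when $R$ is large. Different old cells are independent, so the second kind of fault has probability at most
$$\big(R\tau'e^{-K(a_0-\epsilon')}\big)^{N_r}=\tau'e^{-K[a'_r-O(\epsilon')]}.$$

For (iv), join the two groups by a straight chain of $k=k_{G'}$ old $A$ channels and $k-1$ old cells of type $1$. Take a window of duration $T\simeq e^{K(\bar a-2\epsilon')}$, so that $\tau\ll T\ll\tau'$. With probability tending to $1$, the intermediate cells have no fault in it. By FKG, this happens together with all $k$ contacts with probability at least a constant times $(Te^{-K(b_A+\epsilon')})^k$.

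A new slot contains of order $\tau'/T$ independent windows. Applying FKG again, we may also require the slot to be clean for both new cells. The result is a contact, with probability at least
$$\text{const}\times\tau'\,T^{k-1}e^{-kK(b_A+\epsilon')}=\tau'e^{-K[b'_{G'}+O(\epsilon')]}.\qquad∎$$

### D. Proof of Theorem 2

All estimates below are uniform in position, because only finitely many local patterns occur at a fixed level.

*(a)* At level $m_*$, choose $a_0<\Gamma<b_B$. Cover space-time by blocks, each a padded cell times a window of duration $e^{K\Gamma}$. The neighborhood of a block extends two cells in each spatial direction and one window in each time direction. Call the block *good* if no channel is crossed in its neighborhood, and all padded cells there are blocked in the preceding and following windows.

An open cluster that meets a good block is confined to its neighborhood. By Lemma 1, blocks are good with probability tending to $1$, and their dependence has finite range. So for large $K$ the bad blocks do not percolate, and $M=0$. Confinement also gives $C\to0$ beyond a distance $\text{const}\times\mu^{m_*}$.

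Conversely, Lemma 2 gives $C\to1$ for any two spins of one level-$m_*$ cluster. Such a cluster has diameter $\asymp\mu^{m_*}\asymp|\delta|^{-\nu}$.

*(b)* Apply Lemma 2 at level $m_*+1$. Along an axis-parallel line through a cell of type $0$, all cells have type $0$ or $1$. Their fault exponents are at least $a^*$ and their contact exponents are at most $b^*$. By Eq. (S4), we can choose $b^*+\epsilon<\Gamma<a^*-\epsilon$.

Use windows of duration $e^{K\Gamma}$. Call a cell good in a window if it has contacts there with both its neighbors on the line, and has no fault in that window or the next. This defines a planar site percolation with finite-range dependence and density tending to $1$. By Lemma 2(ii), adjacent good sites belong to one open cluster. Hence the magnetization tends to $1$ on every level-$(m_*+1)$ cluster of type $0$.

A spin outside the level-$m_*$ clusters belongs to a cluster of type $r\ge1$ at some level $m<m_*$. Apply Lemma 1 at that level with $a_1<\Gamma<b_B$. With probability tending to $1$, the padded cell is blocked just before and just after time $0$, and no adjacent channel is crossed in the meantime. The magnetization of the spin thus tends to $0$.

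Together these give lower and upper bounds on $M$ of order $(N/\mu^d)^{m_*}\asymp\delta^\beta$.

*(c)* The sample is a single cell of level $m_L$. For $\Gamma<a_0^{(m_L)}$, Lemma 2 shows that, with probability tending to $1$, any two given points of its cluster are attached and no fault occurs within a time $e^{K\Gamma}$. So $C\to1$. For $\Gamma>a_0^{(m_L)}$, Lemma 1 shows that the sample is blocked with probability tending to $1$. So $C\to0$. ∎
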